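\documentclass[english,12pt]{smfart}
\usepackage[utf8]{inputenc}
\usepackage{smfthm}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\wass}{\mathscr{W}}
\newcommand{\dw}{\mathrm{W}}
\newcommand{\pr}{\mathscr{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\crit}{\operatorname{crit}_{\mathscr{P}}}
\newcommand{\ldim}{\operatorname{\underline{M}-dim}}
\newcommand{\udim}{\operatorname{\overline{M}-dim}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title[Size of Wasserstein spaces]{The size of Wasserstein spaces: a proof by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner proved that the power-exponential critical parameter of the
$L^p$ Wasserstein space of a compact metric space $X$ is at least the
Hausdorff dimension of $X$. We give a short and self-contained proof.
It consists in drawing random points from separated subsets of $X$, and
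its only estimate is a union bound. The argument applies with the lower
Minkowski dimension of $X$, which is the exact value of the critical
parameter.

We also give a direct proof of Kloeckner's embedding into $\ell^1$ of the
space of measures of a compact ultrametric space.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a non-empty compact metric space and let $p\in[1,\infty)$.
Optimal transportation turns the set $\pr(X)$ of Borel probability
measures on $X$ into a compact metric space $\wass_p(X)=(\pr(X),\dw_p)$,
the Wasserstein space of $X$. Its Hausdorff dimension is infinite as soon
as $X$ is infinite, so another invariant is needed to tell how large it is.
The critical parameter $\crit$ of \cite{K12} serves this purpose: it is
the analogue of Hausdorff dimension for the gauges $\exp(-r^{-s})$.

\subsection{Size estimates}

The main theorem of \cite{K15} (Theorem 1.3 there) states that
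$\crit\wass_p(X)\geq\dim X$, where $\dim$ is the Hausdorff dimension. We
prove it in the following form, where $\ldim$ is the lower Minkowski
dimension and infinite values are allowed.

\begin{theo}\label{theo:size}
For every compact metric space $X$ and every $p\in[1,\infty)$,
\[\crit\wass_p(X)\geq\ldim X\geq\dim X.\]
\end{theo}

The idea is the following. Take a separated set of $36n$ points and sample
$n$ of them at random. If the resulting empirical measure is close to that
of a given sample, then half of its points belong to the given sample, and
this has probability at most $e^{-n}$. Adding the same measure to both does
not affect the argument. An average of independent samples, one for each
scale, is therefore unlikely to fall in any given small set.

A standard covering argument shows that the first inequality is sharp.

\begin{coro}\label{coro:exact}
For every compact metric space $X$ and every $p\in[1,\infty)$, we have
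$\crit\wass_p(X)=\ldim X$.
\end{coro}

\subsection{Earlier proofs}

There are two proofs of the bound by $\dim X$ in \cite{K15}. The first
relies on the ultrametric skeleton theorem of Mendel and Naor and on a
structure theorem for ultrametric spaces. The second (Section 6 there)
uses the hard direction of Frostman's lemma to find a suitably separated
sequence in $X$, embeds a Banach cube in $\wass_p(X)$, and then invokes
small ball estimates for such cubes, adapted from \cite{K12}.

A third proof, which also gives the bound by $\ldim X$, is obtained by
combining two later works. Berger and Bochi, with Peyre, construct large
packings of $\wass_p(X)$ from codes in a Hamming space, using Bernstein's
inequality and Stirling's formula \cite[Theorems 1.3 and 1.6]{BB}. Matt,
Riegler and Voigtlaender prove that for a closed bounded convex subset of
a Banach space, $\crit$ equals its lower Minkowski analogue
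\cite[Section 1.3]{MRV}. This applies to $\wass_1(X)$ by
Kantorovich--Rubinstein duality, and $\dw_p\geq\dw_1$. We therefore claim
novelty for the proof only, not for the statements.

Our argument uses none of these results, and needs neither a packing of
$\wass_p(X)$ nor an embedding. It does share ideas with these works.
Infinite combinations with polynomially decaying weights appear in
\cite[Section 6]{K15}, and are the basis of the passage from Minkowski to
Hausdorff estimates in \cite{MRV}. Uniform measures on subsets of a
separated set are used in \cite{BB}. Testing against the distance to a
finite support is a classical way to bound transport distances from below,
see \cite{Dudley}. The simplification is that a plain random sample
already satisfies the required small ball estimate, uniformly in whatever
measure is added to it.

\subsection{Embedding in $\ell^1$}

The other principal result of \cite{K15} (Theorem 1.1 there) concerns
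ultrametric spaces, in which $d(x,z)\leq\max(d(x,y),d(y,z))$.

\begin{theo}\label{theo:coordinates}
Let $X$ be a compact ultrametric space. There is an affine map
$\varphi:\pr(X)\to\ell^1$ such that
$\Vert\varphi(\mu)-\varphi(\nu)\Vert_1=\dw_p(\mu,\nu)^p$ for all
$\mu,\nu$. In particular its image is convex.
\end{theo}

Theorem \ref{theo:size} does not depend on it, but it too has a short
proof. The map is that of \cite{K15}, and the underlying formula for
finite trees is in \cite{EM}. We dispense with the tree representation of
$X$ and with displacement interpolation, and keep only the usual exchange
argument behind cyclical monotonicity.

\subsection{Organization of the article}

Section \ref{sec:prelim} contains the definitions. Theorem
\ref{theo:size} and its corollary are proved in Section \ref{sec:size},
and Theorem \ref{theo:coordinates} in Section \ref{sec:coordinates}.
Section \ref{sec:examples} returns to the questions that close \cite{K15}.

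\section{Preliminaries}\label{sec:prelim}

\subsection{Wasserstein spaces}

A \emph{transport plan} between $\mu,\nu\in\pr(X)$ is a measure $\Pi$ on
$X\times X$ with marginals $\mu$ and $\nu$, and
\[\dw_p(\mu,\nu)^p=\min_\Pi\int d(x,y)^p\,\Pi(\dd x\,\dd y).\]
The minimum is attained and $\dw_p$ is a distance inducing the weak
topology \cite{Villani}. If $f:X\to\mathbb{R}$ is $1$-Lipschitz,
integrating $f(x)-f(y)\leq d(x,y)$ against an optimal plan and applying
Jensen's inequality gives
\begin{equation}\label{eq:test}
\int f\,\dd\mu-\int f\,\dd\nu\leq\dw_p(\mu,\nu).
\end{equation}

\subsection{Dimensions and critical parameters}

For $s>0$ let $g_s(r)=\exp(-r^{-s})$, with $g_s(0)=0$. Given a metric
space $Z$, set
\[\Lambda_s(Z)=\lim_{\delta\to0}\ \inf\sum_i g_s(\diam E_i),\]
where the infimum is over countable covers of $Z$ by closed sets $E_i$ of
diameter at most $\delta$. Then
$\crit Z=\sup\{s>0\mid\Lambda_s(Z)>0\}$, with $\sup\varnothing=0$.

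Let $N(\varepsilon)$ be the least number of closed balls of radius
$\varepsilon$ covering $X$. By definition,
\[\ldim X=\liminf_{\varepsilon\to0}
  \frac{\log N(\varepsilon)}{\log(1/\varepsilon)},\]
and $\udim X$ is the corresponding upper limit. If $s>\ldim X$, then
$N(\varepsilon)(2\varepsilon)^s\leq2^s$ for arbitrarily small
$\varepsilon$, so $X$ has finite $s$-dimensional Hausdorff measure. This
is the classical inequality $\ldim X\geq\dim X$.

A set is \emph{$\varepsilon$-separated} if its points are pairwise at
distance at least $\varepsilon$. A maximal $\varepsilon$-separated subset
of $X$ is finite, and it has at least $N(\varepsilon)$ points since the
balls of radius $\varepsilon$ centered on it cover $X$.

\section{Sampling and size}\label{sec:size}

\subsection{One scale}

By an \emph{$n$-sample} of a finite set $A\subset X$ we mean the random
measure $\frac1n\sum_{i=1}^n\delta_{Y_i}$, where the $Y_i$ are independent
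and uniform in $A$.

\begin{lemm}\label{lemm:sample}
Let $\nu$ be an $n$-sample of an $\varepsilon$-separated set $A$ with
$|A|\geq36n$. Let $w\in(0,1]$ and let $\sigma$ be a fixed non-negative
measure on $X$ of mass $1-w$. If $E\subset\wass_p(X)$ has diameter less
than $w\varepsilon/2$, then
\[\PP(\sigma+w\nu\in E)\leq e^{-n}.\]
\end{lemm}

\begin{proof}
We may assume that $\sigma+w\nu_0\in E$ for some value $\nu_0$ of $\nu$.
Let $S\subset A$ be the support of $\nu_0$, so that $|S|\leq n$. The
function $f=d(\cdot,S)$ is $1$-Lipschitz, vanishes on $S$, and is at least
$\varepsilon$ on $A\setminus S$. Whenever $\sigma+w\nu\in E$, inequality
\eqref{eq:test} gives
\[w\varepsilon\,\nu(A\setminus S)
  \leq\int f\,\dd(\sigma+w\nu)-\int f\,\dd(\sigma+w\nu_0)
  \leq\diam E<\frac{w\varepsilon}2,\]
so that $Y_i\in S$ for more than half of the indices $i$. There are at
most $2^n$ choices for this set of indices, and each $Y_i$ lies in $S$
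with probability at most $1/36$. The probability is thus at most
$2^n\,36^{-n/2}=3^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:size}}

We may assume $\ldim X>0$. Fix $0<s<t<\ldim X$. For $k\geq1$, let $A_k$ be
a maximal $2^{-k}$-separated subset of $X$ and put
\[n_k=\lceil2^{tk}\rceil,\qquad w_k=\frac1{k(k+1)},\qquad
  r_k=2^{-k-1}w_k.\]
Since $t<\ldim X$ and $s<t$, there is $k_0$ such that
\[|A_k|\geq36n_k\quad\text{and}\quad n_k\geq r_{k+1}^{-s}
  \qquad\text{for all }k\geq k_0.\]
Take independent $n_k$-samples $\nu_k$ of the sets $A_k$. As $\sum w_k=1$,
\[\mu=\sum_{k\geq1}w_k\nu_k\]
is a random element of $\wass_p(X)$. (It is measurable, being a continuous
function of the sampled points in $\prod_kA_k^{n_k}$.)

Let $E\subset\wass_p(X)$ be closed, with $\diam E<r_k$ for some
$k\geq k_0$. Conditioning on all $\nu_j$ with $j\neq k$ and applying Lemma
\ref{lemm:sample} with $\sigma=\sum_{j\neq k}w_j\nu_j$, we get
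\[\PP(\mu\in E)\leq e^{-n_k}\leq g_s(r_{k+1}).\]
Now take $k$ such that $r_{k+1}\leq\diam E<r_k$, or let $k\to\infty$ if
$\diam E=0$. This gives $\PP(\mu\in E)\leq g_s(\diam E)$ for every closed
$E$ of diameter less than $r_{k_0}$. Any countable cover of $\wass_p(X)$
by such sets then satisfies
\[\sum_ig_s(\diam E_i)\geq\sum_i\PP(\mu\in E_i)\geq1.\]
Hence $\Lambda_s(\wass_p(X))\geq1$ for all $0<s<\ldim X$, which proves the
theorem.\qed

\subsection{Proof of Corollary \ref{coro:exact}}

Only the upper bound remains. It follows from the usual discretization of
measures (compare \cite[Theorem A.1]{BGV}), which we recall. Let
$t>s>\ldim X$ and $D=\diam X$. For arbitrarily small $\varepsilon$, the
space $X$ is covered by $N\leq\varepsilon^{-s}$ balls of radius
$\varepsilon$, with centers $x_1,\dots,x_N$. Given a probability measure,
first send each point to a nearest center. Then round the masses at
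$x_2,\dots,x_N$ down to multiples of $\varepsilon^p/N$, and send the
excess, of total mass at most $\varepsilon^p$, to $x_1$. These two steps
move the measure by at most $\varepsilon$ and $D\varepsilon$ for $\dw_p$.
So $\wass_p(X)$ is covered by at most
\[(1+N\varepsilon^{-p})^N=\exp O\big(\varepsilon^{-s}\log(1/\varepsilon)\big)\]
closed balls of radius $(1+D)\varepsilon$. The product of this number with
$g_t(2(1+D)\varepsilon)$ tends to $0$, so $\Lambda_t(\wass_p(X))=0$.\qed

\section{Coordinates for ultrametric spaces}\label{sec:coordinates}

In this section $X$ is compact and ultrametric. Since $d^p$ is again an
ultrametric with the same topology, and $\dw_p^p$ is the distance $\dw_1$
associated with $d^p$, we assume $p=1$.

Let $D=\diam X$. For $t\in(0,D]$, the relation $d(x,y)<t$ is an
equivalence relation, whose classes form a finite partition
$\mathscr{B}_t$ of $X$ into compact open balls. The family
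$\mathscr{B}=\bigcup_t\mathscr{B}_t$ is countable, because a compact open
set is a finite union of members of a countable basis.

\subsection{Mass crosses a ball in one direction only}

\begin{lemm}\label{lemm:oneway}
If $\Pi$ is an optimal plan and $B\in\mathscr{B}_t$, then
$\Pi(B\times B^c)=0$ or $\Pi(B^c\times B)=0$.
\end{lemm}

\begin{proof}
For $(x,y)\in B\times B^c$ and $(x',y')\in B^c\times B$ we have
\[d(x,y')<t\leq\min\big(d(x,y),d(x',y')\big).\]
The ultrametric inequality along $x',y',x,y$ then gives
$d(x',y)\leq\max\big(d(x,y),d(x',y')\big)$, and therefore
\[d(x,y')+d(x',y)<d(x,y)+d(x',y').\]
Let $\alpha$ and $\beta$ be the restrictions of $\Pi$ to $B\times B^c$ and
$B^c\times B$, and consider
\[\Pi'=\Pi+\iint\big(\delta_{(x,y')}+\delta_{(x',y)}
  -\delta_{(x,y)}-\delta_{(x',y')}\big)\,
  \alpha(\dd x\,\dd y)\,\beta(\dd x'\,\dd y').\]
The part subtracted is at most $\alpha+\beta\leq\Pi$, so $\Pi'$ is
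non-negative, and it has the same marginals as $\Pi$. If $\alpha$ and
$\beta$ were both non-zero, $\Pi'$ would have strictly smaller cost.
\end{proof}

\subsection{Proof of Theorem \ref{theo:coordinates}}

For $B\in\mathscr{B}$, the set of $t$ such that $B\in\mathscr{B}_t$ is an
interval; let $a_B$ be half its length. For $x,y\in X$, exactly one member
of $\mathscr{B}_t$ contains $x$. The number of members containing just one
of $x$ and $y$ is $2$ if $t\leq d(x,y)$, and $0$ otherwise. Integrating
over $t\in(0,D]$, we obtain
\[\sum_Ba_B\one_B(x)=\frac D2,\qquad
  \sum_Ba_B|\one_B(x)-\one_B(y)|=d(x,y).\]
By the first identity, $\varphi(\mu)=(a_B\,\mu(B))_{B\in\mathscr{B}}$
defines an affine map to $\ell^1(\mathscr{B})$, which we view as a
subspace of $\ell^1$. Integrating the second against an optimal plan $\Pi$
between $\mu$ and $\nu$ gives
\[\dw_1(\mu,\nu)=\sum_Ba_B\big(\Pi(B\times B^c)+\Pi(B^c\times B)\big).\]
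The two terms in parentheses differ by $\mu(B)-\nu(B)$, and one of them
vanishes by Lemma \ref{lemm:oneway}. Their sum is thus $|\mu(B)-\nu(B)|$,
and $\dw_1(\mu,\nu)=\Vert\varphi(\mu)-\varphi(\nu)\Vert_1$.\qed

\section{Concluding examples}\label{sec:examples}

It is asked at the end of \cite{K15} whether a Minkowski dimension of $X$
bounds $\crit\wass_p(X)$ from below. Theorem \ref{theo:size} says that the
lower one does. This explains the countable example of \cite{K15}, namely
$X=\{1,2,\dots,\infty\}$ with $d(i,j)=(1+\ln i)^{-1}$ for $i<j$. Its first
$n$ points are $(1+\ln n)^{-1}$-separated, so $\ldim X=\infty$. Thus
$\crit\wass_p(X)=\infty$ although $\dim X=0$.

The upper Minkowski dimension gives no such bound, even for ultrametric
spaces. Take a set $I$ of positive integers with lower density $0$ and
upper density $1$. Let $X$ be the set of binary sequences vanishing
outside $I$, with $d(x,y)=2^{-\min\{i\,\mid\,x_i\neq y_i\}}$. Then
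$N(2^{-k})=2^{|I\cap[1,k-1]|}$, so $\udim X=1$, while Corollary
\ref{coro:exact} gives $\crit\wass_p(X)=\ldim X=0$.

\begin{thebibliography}{MRV26}

\bibitem[BB21]{BB} P. Berger and J. Bochi,
\emph{On emergence and complexity of ergodic decompositions},
Adv. Math. \textbf{390} (2021), 107904; arXiv:1901.03300.

\bibitem[BGV07]{BGV} F. Bolley, A. Guillin and C. Villani,
\emph{Quantitative concentration inequalities for empirical measures on
non-compact spaces}, Probab. Theory Related Fields \textbf{137} (2007),
541--593.

\bibitem[Dud69]{Dudley} R. M. Dudley,
\emph{The speed of mean Glivenko--Cantelli convergence},
Ann. Math. Statist. \textbf{40} (1969), 40--50.

\bibitem[EM12]{EM} S. N. Evans and F. A. Matsen,
\emph{The phylogenetic Kantorovich--Rubinstein metric for environmental
sequence samples}, J. R. Stat. Soc. Ser. B \textbf{74} (2012), 569--592.

\bibitem[Klo12]{K12} B. Kloeckner,
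\emph{A generalization of Hausdorff dimension applied to Hilbert cubes and
Wasserstein spaces}, J. Topol. Anal. \textbf{4} (2012), 203--235;
arXiv:1105.0360.

\bibitem[Klo15]{K15} B. R. Kloeckner,
\emph{A geometric study of Wasserstein spaces: ultrametrics},
Mathematika \textbf{61} (2015), 162--178; arXiv:1304.5219.

\bibitem[MRV26]{MRV} H. Matt, E. Riegler and F. Voigtlaender,
\emph{Maximally spread out measures and implications for phase transitions
in approximation theory}, preprint (2026), arXiv:2608.30549.

\bibitem[Vil03]{Villani} C. Villani,
\emph{Topics in optimal transportation}, Graduate Studies in Mathematics
\textbf{58}, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
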